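\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\bX}{\overline X}
\newcommand{\bY}{\overline Y}
\newcommand{\TT}{\mathcal T}

\begin{document}
\title{Blow up caused by nonlinear damping for a semilinear wave equation
in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical exponent for small solutions of
\[
 \Box u+|u_t|^{m-1}u_t=|u|^{p-1}u,\qquad x\in\R^3 .
\]
For $m>3/2$ and radial, compactly supported data, we prove that arbitrarily
small solutions can blow up if and only if
\[
 m<p<\min\Big\{3,\frac{m+1}{m-1}\Big\}.
\]
Whenever this range is not empty, it contains powers $p>1+\sqrt2$. For these
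powers small solutions are global if the damping is removed, and all solutions
are global if the source is removed. Thus it is the damping that makes small
solutions blow up. For $m\ge2$ we also find the exact order of the lifespan.

\medskip\noindent
{\bf Keywords:} nonlinear damping; critical exponent; combined effect; lifespan
\end{abstract}

\section{Introduction and Main Results}

We begin with what is known about the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
 u_{tt}-\Delta u+|u_t|^{m-1}u_t=|u|^{p-1}u, & x\in\R^3,\ t>0,\\
 t=0:\quad u=f(x),\quad u_t=g(x),
\end{cases}
\end{equation}
where $m,p>1$ and $f,g\in C_0^\infty(\R^3)$. Solutions are understood in the
$H^2$ class described in Section 2. If the lifespan is finite, then $u$ is
unbounded.

Without the source, all solutions are global (Lions and Strauss \cite{LS}).
Without the damping, all small solutions are global exactly when $p>1+\sqrt2$
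(John \cite{John}, Schaeffer \cite{Sch}). Linear damping, $m=1$, lowers this
threshold to the Fujita exponent $5/3$ (Todorova and Yordanov \cite{TY}, Zhang
\cite{Zhang}, Nishihara \cite{Nis}). Strong damping $-\Delta u_t$ lowers it as
well; see the account in \cite{SD}.

For $m>1$, Georgiev and Todorova \cite{GT} proved on bounded domains, for
$p\le3$, that all solutions are global if $p\le m$, and that solutions with
sufficiently negative energy blow up if $p>m$. Levine, Park and Serrin
\cite{LPS} and Todorova \cite{Tod} obtained versions for the Cauchy problem.
Small data with fixed support have nonnegative energy, so these results do not
say for which $p>m$ small solutions are global. To our knowledge this question
has been open for every $1<m<1+\sqrt2$. We answer it for radial data and all
$m>3/2$. The answer is shown in Table 1.

\begin{table}[ht]
\caption{Powers for which arbitrarily small radial solutions can blow up}
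\centering\medskip
\begin{tabular}{|c|c|c|}
\hline
damping & range of $p$ & reference\\ \hline
none & $1<p\le1+\sqrt2$ & \cite{John,Sch}\\
$m=1$ & $1<p\le5/3$ & \cite{TY,Zhang,Nis}\\
$1<m\le3/2$ & not determined & \\
$3/2<m\le2$ & $m<p<3$ & Theorem \ref{thm2}\\
$2\le m<1+\sqrt2$ & $m<p<(m+1)/(m-1)$ & Theorems \ref{thm1}, \ref{thm2}\\
$m\ge1+\sqrt2$ & empty & Theorem \ref{thm2}\\ \hline
\end{tabular}
\end{table}

Our starting point is the combined effect discovered by Zhou and Han \cite{ZH}
for $\Box u=|u_t|^m+|u|^p$. The derivative term acts on the outgoing wave near
the light cone and leaves a slowly decaying field behind it. The term $|u|^p$
then amplifies this field until it blows up. We show that a dissipative term
can play the first role.

The first theorem concerns data of a fixed shape.

\begin{theorem}\label{thm1}
Let $2\le m<p<(m+1)/(m-1)$. Let $f,g\in C_0^\infty(\R^3)$ be radial, regard
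them as even functions of $r\in\R$, and put
\[
 \Phi(r)=\tfrac12\big(rg(r)-(rf(r))'\big),\qquad
 \mu=\int_\R|\Phi|^{m-1}\Phi\,dr .
\]
If $\mu\ne0$, there is $C>0$ such that, for all small $\ve>0$, the lifespan
$T(\ve)$ of the solution of \eqref{eq} with data $(\ve f,\ve g)$ satisfies
\begin{equation}\label{life}
 C^{-1}\ve^{-k}\le T(\ve)\le C\ve^{-k},\qquad
 k=\frac{m(p-1)}{2-(m-1)(p-1)} .
\end{equation}
\end{theorem}

We say that \emph{small radial solutions are global} if for every $R>0$ there
is $\ve_0>0$ such that \eqref{eq} has a global solution for all radial
$f,g\in C_0^\infty$ supported in $|x|\le R$ with
$\|f\|_{C^1}+\|g\|_{C^0}\le\ve_0$. The second theorem determines when this is
so.

\begin{theorem}\label{thm2}
Let $m>3/2$ and $p>1$. Small radial solutions of \eqref{eq} are global if and
only if
\[
 p\le m\qquad\text{or}\qquad p\ge p_c(m):=\min\Big\{3,\frac{m+1}{m-1}\Big\}.
\]
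\end{theorem}

\begin{remark}
For $3/2<m<1+\sqrt2$ we have $p_c(m)>1+\sqrt2$, so the damping raises the
critical exponent. For example, small solutions of $\Box u=|u|^{3/2}u$ are
global, while generic small radial solutions of $\Box u+|u_t|u_t=|u|^{3/2}u$
blow up after a time of order $\ve^{-6}$. The condition $\mu\ne0$ is open and
dense, because $\Phi$ ranges over all test functions of mean zero and the
differential of $\mu$ vanishes only at $\Phi=0$.
\end{remark}

\begin{remark}
The curve $p=(m+1)/(m-1)$ and the exponent $k$ are those found in \cite{ZH} for
$\Box u=|u_t|^m+|u|^p$. Hidano, Wang and Yokoyama \cite{HWY} proved them sharp
for that equation. The blow up proof in \cite{ZH} needs both terms to be
nonnegative, whereas in \eqref{eq} neither term has a sign. We control the
damping during the blow up by a localized form of the functional of \cite{GT}.
\end{remark}

\begin{remark}
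The value $p_c=3$ for $3/2<m<2$ has a different origin. Here the damping
absorbs the outgoing pulse. What is absorbed travels inward, reflects at the
origin, and forms a much wider pulse with the same height of $ru$. This
repeats, and $u$ returns to the size $\ve/t$ at later and later times. We
follow the process with an $L^1$ inequality for the Riemann invariants. Such
inequalities are known for two-velocity kinetic models \cite{Kurtz,LT}, and
related estimates for damped waves on an interval are due to Haraux \cite{Har}.
\end{remark}

\begin{remark}
Global existence for $p>m$ is proved here only for radial data. For $m<2$ the
data that blow up are small in $C^1\times C^0$, hence in the energy norm, but
we do not claim that they are small in higher norms. The range $1<m\le3/2$
remains open.
\end{remark}

Section 2 contains a comparison principle, a priori bounds and a blow up
criterion. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in
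Section 4.

\section{Preliminaries}

Write $G(s)=|s|^{m-1}s$ and $s_\pm=\max(\pm s,0)$. Suppose that the source in
\eqref{eq} is replaced by a globally Lipschitz function of $u$ vanishing at
$0$. The theory of monotone operators \cite{LS,Bre} then gives a unique global
solution with
\[
 (u,u_t,u_{tt})\in L^\infty_{\rm loc}\big([0,\infty);H^2\times H^1\times L^2\big),
\]
and its speed of propagation is at most one. The $H^2$ bound is the energy
inequality for spatial difference quotients. Since $H^2\subset L^\infty$,
truncation of the source gives a unique maximal solution of \eqref{eq} in this
class, and it continues as long as it is bounded.

From now on the data are radial and are posed at a time $t_0>0$ of our choice.
The solution exists for $t_0\le t<T^*$. Put
\[
 q=t-r,\quad v=t+r,\quad z=q/v,\qquad
 \psi=ru,\quad X=\psi_q,\quad Y=-\psi_v .
\]
The functions $X,Y$ are continuous up to the axis $q=v$, and their first
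derivatives are locally square integrable. We have $\psi_t=X-Y$ and
\begin{equation}\label{sys}
 X_v=-\kappa G(X-Y)+N,\qquad Y_q=\kappa G(X-Y)-N,
\end{equation}
with $X=Y$ and $\psi=0$ on the axis. Here
\[
 \kappa=c_0(v-q)^{1-m},\qquad c_0=2^{m-3},\qquad N=\tfrac14r|u|^{p-1}u .
\]
For $q_1>0$ let
\[
 D=D(q_1,Q,V)=\{q_1\le q\le Q,\ q\le v\le V,\ t\ge t_0\}.
\]
Its past boundary consists of $\Gamma_0=D\cap\{t=t_0\}$ and
$\Gamma_1=D\cap\{q=q_1\}$. For a continuous pair $(\bX,\bY)$ with
$\bX_v,\bY_q$ and $\kappa G(\bX-\bY)$ integrable, set
\[
 \mathcal A=\bX_v+\kappa G(\bX-\bY),\qquad
 \mathcal B=\bY_q-\kappa G(\bX-\bY).
\]

\begin{lemma}\label{L1}
Suppose $D\subset\{t<T^*\}$, and let $U=X-\bX$, $U'=Y-\bY$. Then
\begin{align*}
 \int_{v=V}U_+\,dq+\int_{q=Q}U'_+\,dv
 \le{}&\int_{\Gamma_0}(U_++U'_+)\,dr+\int_{\Gamma_1}U'_+\,dv
 +\int_{q=v}(\bY-\bX)_+\,dq\\
 &+\iint_D\big[(N-\mathcal A)_++(-N-\mathcal B)_+\big]\,dq\,dv ,
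\end{align*}
where the line integrals are taken over the boundary of $D$. The same holds
with all positive parts replaced by negative parts, and hence by absolute
values.
\end{lemma}

\begin{proof}
Let $d=G(X-Y)-G(\bX-\bY)$. Then $U_v=-\kappa d+N-\mathcal A$ and
$U'_q=\kappa d-N-\mathcal B$. Since $G$ is increasing,
$d\,(1_{U>0}-1_{U'>0})\ge0$. Therefore
\[
 \partial_vU_++\partial_qU'_+\le(N-\mathcal A)_++(-N-\mathcal B)_+ .
\]
Integrate over $D$. On the axis the net inflow is
$U_+-U'_+\le(U-U')_+=(\bY-\bX)_+$. The version with negative parts follows
because \eqref{sys} is odd.
\end{proof}

We call $(\bX,\bY)$ a \emph{barrier with margin} $\mathcal N$ if $\bX\ge\bY$ on
the axis and $\mathcal A,\mathcal B\ge\mathcal N$. Apply Lemma \ref{L1} to
$\pm(\bX,\bY)$ on the sets $D(q_1,q,v)\subset D$. This gives a comparison
principle: if $|N|\le\mathcal N$ in $D$, $|X|\le\bX$ on $\Gamma_0$, and
$|Y|\le\bY$ on $\Gamma_0\cup\Gamma_1$, then $|X|\le\bX$ and $|Y|\le\bY$ in $D$.

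\begin{lemma}\label{bar1}
Let $m\ge2$, $1\le b\le m-1$, $0<\sigma\le1$ and $q_1\ge1$. For small $A>0$,
\[
 \bX=Aq^{-b}(5-z^\sigma-q^{-\sigma}),\qquad
 \bY=Av^{-b}(3+z^\sigma-q^{-\sigma})
\]
is a barrier on $q\ge q_1$ with margin $\sigma Av^{-b}q^{-1}z^\sigma$.
\end{lemma}

\begin{proof}
We have $0\le\bX-\bY\le CAq^{-b}(1-z)$. Since $bm\ge2$,
\[
 0\le\kappa G(\bX-\bY)\le CA^mv^{1-m}q^{-bm}\le CA^mv^{-b}q^{-2}.
\]
Moreover $\bX_v=\sigma Aq^{-b}v^{-1}z^\sigma\ge\sigma Av^{-b}q^{-1}z^\sigma$
and $\bY_q=\sigma Av^{-b}q^{-1}(z^\sigma+q^{-\sigma})$. For small $A$ the last
term of $\bY_q$ dominates $\kappa G(\bX-\bY)$.
\end{proof}

When $3/2<m<2$ we put
\[
 \gamma=m-1\in(\tfrac12,1),\qquad \nu=\frac{1-\gamma}{\gamma}\in(0,1),\qquad
 \Theta_s(a)=a\Big(1+\frac{c_0}{\nu}s^{1-\gamma}|a|^\gamma\Big)^{-1/\gamma}.
\]
The function $\Theta$ describes absorption along an outgoing ray. It satisfies
\begin{equation}\label{Theta}
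 \partial_s\Theta_s(a)=-c_0s^{-\gamma}G(\Theta_s(a)),\qquad
 \Theta_0(a)=a,\qquad |\partial_s\Theta_s(a)|\le|a|/s .
\end{equation}

\begin{lemma}\label{bar2}
Let $3/2<m<2$ and $0<\sigma\le(1-\nu)/2$. If $Aq_1^{\nu-1}>0$ is small, there
is a barrier on $q\ge q_1$ with margin $cAv^{-2}z^{-\sigma}$ such that
\[
 \Theta_v(A/q)\le\bX\le2A/q,\qquad cAz^\sigma/v\le\bY\le A/v .
\]
The constants depend only on $m$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $\eta=Aq_1^{\nu-1}$ and $W=\Theta_v(A/q)=A\chi/q$, so that
\[
 \chi=\Big(1+\frac{c_0}\nu(Aq^{\nu-1})^\gamma z^{-\nu\gamma}\Big)^{-1/\gamma}.
\]
For small $\eta$ we have $z^\nu/4\le\chi\le1$. Differentiation gives
\[
 S:=-W_v=c_0v^{-\gamma}W^m=\nu A\chi_q/v .
\]
Let $\nu'=(1+\nu)/2$, and fix $\beta>0$ with $\nu'+8\beta\le1$ and
$(1+2\beta)^m<\nu'/\nu$. Define
\begin{gather*}
 \bX=hW,\qquad \bY=\frac Av\big(\nu'\chi+\beta\omega(z)\big),\\
 h=1+2\beta-\beta z^\sigma,\qquad \omega(z)=z^\sigma+1-(1-z)^{1-\gamma}.
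\end{gather*}
The stated bounds are clear, and
$\bY/\bX\le z(\nu'+2\beta/\chi)\le z^{1-\nu}\le1$. With
$\mathcal K=\kappa G(\bX-\bY)=Sh^m(1-z)^{-\gamma}(1-\bY/\bX)^m$, we have
\[
 \mathcal A=Wh_v+(\mathcal K-hS),\qquad
 \mathcal B=\beta Av^{-2}\omega'(z)+\Big(\frac{\nu'}\nu S-\mathcal K\Big).
\]
The first terms satisfy
\begin{align*}
 Wh_v&=\beta\sigma Av^{-2}\chi z^{\sigma-1}
      \ge\tfrac14\beta\sigma Av^{-2}z^{-\sigma},\\
 \omega'(z)&\ge\sigma z^{-\sigma}+(1-\gamma)(1-z)^{-\gamma}.
\end{align*}
Since $1+\beta\le h\le1+2\beta$, there is $z_0=z_0(m)>0$ such that
$hS\le\mathcal K\le(\nu'/\nu)S$ for $z\le z_0$. This gives the margin there.
For $z\ge z_0$ we have $S\le C\eta^\gamma Av^{-2}$ and
$0\le\mathcal K\le C\eta^\gamma Av^{-2}(1-z)^{-\gamma}$. For small $\eta$ these
are absorbed by the first terms.
\end{proof}

\begin{lemma}\label{apriori}
There is $c_*>0$, depending only on $m,p,b,\sigma$, with the following
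property. Assume that either
\begin{itemize}
\item[(a)] $(\bX,\bY)$ is as in Lemma \ref{bar1}, $2\sigma\le p-1-b$, and
$A^{p-1}q^{2-(p-1)b}\le c_*$ in $D$; or
\item[(b)] $(\bX,\bY)$ is as in Lemma \ref{bar2}, $b=1$, and
$A^{p-1}v^{3-p}z^{\sigma/2}\le c_*$ in $D$.
\end{itemize}
Assume also that $|Y|\le\bY$ on $\Gamma_0\cup\Gamma_1$, and that $|X|\le\bX$
and $|\psi|\le Aq^{1-b}\log(1/z)$ on $\Gamma_0$. Then, in $D\cap\{t<T^*\}$,
\begin{gather}
 |X|\le5Aq^{-b},\qquad |Y|\le4Av^{-b},\qquad
 |u|\le CAq^{1-b}v^{-1}\log(e/z),\label{bounds}\\
 |N|\le CA^pv^{1-p}q^{p(1-b)}\log^p(e/z).\label{Nbound}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $|Y|\le2\bY$ in $D$ up to some time. Integrating $\psi_v=-Y$ from
the axis or from $\Gamma_0$ gives $|\psi|\le9Aq^{1-b}\log(1/z)$. Since
$r=v(1-z)/2$, the bounds for $u$ and $N$ follow up to that time. In case (a),
\eqref{Nbound} implies
\begin{equation}\label{Na}
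 |N|\le C\big(A^{p-1}q^{2-(p-1)b}\big)\,Av^{-b}q^{-1}z^\sigma .
\end{equation}
In case (b) it implies
$|N|\le C(A^{p-1}v^{3-p}z^{\sigma/2})\,Av^{-2}z^{-\sigma}$. In both cases $|N|$
is below the margin if $c_*$ is small. Comparison gives $|X|\le\bX$ and
$|Y|\le\bY$ up to the same time. As $\bY>0$ on the compact set $D$, a
continuity argument completes the proof.
\end{proof}

The last lemma says that an incoming wave which is large at the scale $T$, and
essentially of one sign, forces blow up. For $p<3$ put $\lambda=(3-p)/(p-1)$.

\begin{lemma}\label{crit}
Let $2p/(p+1)<m<p<3$. There are $K>1$ and $\delta_0\in(0,1/3)$, depending only
on $p$, with the following property. For every $B>0$ there is $T_0$ such that,
if $T\ge T_0$, $t_0\le Q\le T/2$ and $T^*>6T$, then the three conditions
\begin{gather}
 |Y(Q,v)|\le BT^{-\lambda-1}\quad(Q\le v\le10T),\label{c1}\\
 \int_Q^{3T}Y_-(Q,v)\,dv\le\delta_0T^{-\lambda},\qquad
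 \int_T^{2T}Y(Q,v)\,dv\ge KT^{-\lambda}\label{c2}
\end{gather}
cannot all hold.
\end{lemma}

\begin{proof}
Suppose that they hold. Replace $u$ by $-T^{2/(p-1)}u(Tt,Tx)$ and $Q$ by $Q/T$.
The equation becomes
\[
 \Box u+\eta G(u_t)=|u|^{p-1}u,\qquad \eta=T^{(2p-m(p+1))/(p-1)},
\]
and $\eta\to0$ as $T\to\infty$. The function $H(v)=\psi(Q,v)$ satisfies
\[
 H(Q)=0,\quad |H'|\le B\ \text{ on }[Q,10],\quad
 \int_Q^3(H')_-\le\delta_0,\quad H(2)-H(1)\ge K .
\]

\emph{Step 1: the dissipation is bounded.} In this step constants may depend on
$B$, but not on $\eta\le1$ or $Q$. Let $Q\le t\le5$, and let all integrals in
$r$ run over $0<r<t-Q$. Define
\[
 P=\int r^2|u|^{p+1}dr,\quad
 E=\frac12\int(\psi_t^2+\psi_r^2)\,dr-\frac P{p+1},\quad
 I=\int\psi\psi_t\,dr,
\]
and define $Z$ by $Z(Q)=1$ and $Z'=\eta\int r^2|u_t|^{m+1}dr$. On the cone
$r=t-Q$ we have $|u|\le2B$ and $|\psi_t+\psi_r|=2|H'|\le2B$. The energy
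identity
\[
 (E+Z)'=\Big[\frac12(\psi_t+\psi_r)^2-\frac{r^2|u|^{p+1}}{p+1}\Big]_{r=t-Q}
\]
therefore gives $|E+Z|\le C$. In particular $Z\le C(1+P)$. Next,
\[
 I'=2\int\psi_t^2\,dr-2E+\frac{p-1}{p+1}P-\eta\int r^2G(u_t)u\,dr
    +\big[\psi(\psi_t+\psi_r)\big]_{r=t-Q}.
\]
Let $\alpha=\min\{\frac{p-m}{m(p+1)},\frac{p-1}{2(p+1)}\}$. By the inequalities
of H\"older and Young, and since $Z\le C(1+P)$,
\[
 \eta\int r^2|u_t|^m|u|\,dr\le C(Z')^{\frac m{m+1}}P^{\frac1{p+1}}
 \le\frac{p-1}{2(p+1)}(1+P)+CZ^{-\alpha}Z' .
\]
Following \cite{GT}, put $\Lambda=I+C_1Z^{1-\alpha}$ with $C_1$ large, and let
$\mathcal M=\int\psi_t^2\,dr+P+Z\ge1$. We obtain
\begin{equation}\label{Lam}
 \Lambda'\ge c\mathcal M-C .
\end{equation}
Also $|I|\le C\mathcal M^{\frac12+\frac1{p+1}}\le C\mathcal M^{1-\alpha}$, so
$\Lambda'\ge c|\Lambda|^{1/(1-\alpha)}-C$. Since $\Lambda$ stays finite on
$[4,5]$, this forces $\Lambda(4)\le C$. Now $\Lambda(Q)\ge0$ and $Z$ is
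nondecreasing, so \eqref{Lam} yields $Z(3)\le\int_3^4\mathcal M\,dt\le C$.

\emph{Step 2: the solution is almost nonnegative.} For $Q\le q\le v\le3$ let
$\mathcal R=[Q,q]\times[q,v]$. By d'Alembert's formula,
\begin{equation}\label{dal}
 \psi(q,v)=H(v)-H(q)
 +\frac14\iint_{\mathcal R}\big(r^{1-p}|\psi|^{p-1}\psi-\eta rG(u_t)\big).
\end{equation}
The rectangle $\mathcal R$ meets the axis only at a corner, so
$\iint_{\mathcal R}r^{-a}\le C_a$ for $0\le a<2$. Hence, by Step 1,
\[
 \eta\iint_{\mathcal R}r|u_t|^m
 \le C\eta^{\frac1{m+1}}Z(3)^{\frac m{m+1}}
 \Big(\iint_{\mathcal R}r^{1-m}\Big)^{\frac1{m+1}}\le\delta_0
\]
if $T_0$ is large. Let $y(\tau)$ be the maximum of $\psi_-$ on
$\{Q\le q\le v\le3,\ t\le\tau\}$. Then $y(Q)=0$ and
$y\le2\delta_0+C_{p-1}y^p$. Choose $\delta_0$ with
$C_{p-1}(3\delta_0)^p<\delta_0$. By continuity $y\le3\delta_0$. Thus the
negative part of the source contributes at most $\delta_0$ in absolute value to
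\eqref{dal}.

\emph{Step 3: blow up.} For $1/2\le q\le1$ and $2\le v\le5/2$ we have $r\le1$
and $H(v)-H(q)\ge K-\delta_0$. Therefore \eqref{dal} gives
\[
 \psi(q,v)\ge K-1+\frac14\int_{1/2}^q\int_2^v\psi_+^p\,dv'\,dq' .
\]
For $0\le s\le1/2$ let $w(s)$ be the minimum of $\psi$ on
$[\frac12+s,1]\times[2+s,\frac52]$. Then
\[
 w(s)\ge F(s):=K-1+\frac12\int_0^s(s-s')w(s')^p\,ds' .
\]
Thus $F''\ge F^p/2$, $F(0)=K-1$ and $F'(0)=0$. If $K$ is large, depending only
on $p$, such a function cannot stay finite on $[0,1/2]$. This is a
contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm1}}

Replacing $u$ by $-u$, we may assume that $\mu>0$. Let the data be supported in
$|x|\le R$, and put
\[
 t_0=R+1,\quad q_0=2R+1,\quad b=m-1,\quad \sigma=\tfrac12(p-m),\quad
 \phi(s)=\Phi(t_0-s).
\]
Then $1\le b<2$, $p<3$ and $(p-1)b<2$. The function $\phi$ is supported in
$[1,q_0]$, and $u=0$ for $q\le1$. At $t=t_0$ we have $X=\ve\phi(q)$ and
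$Y=\ve\phi(v)$. All estimates below are made where $t<T^*$.

We first consider the strip $1\le q\le q_0$. Lemma \ref{apriori}(a), with
$A=C\ve$, gives $|X|+|Y|+|u|\le C\ve$ there. On the bounded part $v\le q_0+1$
we have
\[
 \kappa\,|G(\ve\phi(q)-\ve\phi(v))|+|N|\le C\ve^m .
\]
Apply Lemma \ref{L1} to the pairs
$(\ve\phi(q),\ve\phi(v))\pm C\ve^m(q+v)(1,1)$. We obtain
\[
 |X-\ve\phi(q)|+|Y-\ve\phi(v)|\le C\ve^m\qquad(v\le q_0+1).
\]
For $v\ge q_0+1$ we have $r\ge cv$ and $|\psi|=|\int_1^qX\,dq'|\le C\ve$. Hence
\eqref{sys} gives $|X_v|+|Y_q|\le C\ve^mv^{-b}$, and so
\[
 |Y|\le C\ve^mv^{-b},\qquad |X-\ve\phi(q)|\le C\ve^m\log v
 \qquad(v\ge q_0+1).
\]
In particular,
\begin{equation}\label{Yq0}
 |Y(q_0,v)|\le C_0\ve^mv^{-b}\qquad(v\ge q_0).
\end{equation}
Insert these estimates into the equation for $Y$ and integrate across the
strip. For $v\ge q_0+1$ with $\ve^{m-1}\log v\le1$, we find
\begin{equation}\label{tail}
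 Y(q_0,v)=c_0\ve^mv^{-b}
 \big(\mu+O(v^{-1}+\ve^{m-1}\log v+\ve^{p-m})\big).
\end{equation}
This is the incoming wave produced by the damping.

By \eqref{Yq0}, Lemma \ref{apriori}(a) applies again, with $q_1=q_0$ and
$A=C_0\ve^m$, provided that
\begin{equation}\label{theta}
 \theta:=A^{p-1}Q^{2-(p-1)b}\le c_* .
\end{equation}
We may take $Q=c\ve^{-k}$. Then $u$ is bounded for $t<\min\{Q,T^*\}$, which
proves the lower bound in \eqref{life}.

For the upper bound, define $K_1$ and $T$ by
\[
 2^{-1-b}c_0\mu K_1=K+1,\qquad \ve^mT^{1-b}=K_1T^{-\lambda}.
\]
Then $T$ is a constant multiple of $\ve^{-k}$. Suppose that $T^*>6T$, and take
$Q=\delta T$ with $0<\delta<1/2$. In \eqref{theta} we now have
$\theta=(C_0K_1)^{p-1}\delta^{2-(p-1)b}$. In view of \eqref{Na}, we can fix
$\delta$, independently of $\ve$, so that \eqref{theta} holds and
\[
 \int_{q_0}^Q|N|\,dq\le C\theta Av^{-b}\le\tfrac14c_0\mu\ve^mv^{-b}
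 \qquad(Q\le v\le10T).
\]
Integrate the equation for $Y$ from $q_0$ to $Q$ and use \eqref{tail}. For
small $\ve$ and $Q\le v\le10T$ this gives
\begin{equation}\label{lowerY}
 Y(Q,v)\ge\tfrac12c_0\mu\ve^mv^{-b}-\rho(v),\qquad
 \rho(v)=\int_{q_0}^Q\kappa|X-Y|^m\,dq .
\end{equation}
By \eqref{bounds} the last integrand is at most $CA^m(v-q)^{-b}q^{-bm}$. Split
the integral at $q=Q/2$. Since $bm\ge2$ and $b<2$,
\[
 \int_Q^{3T}\rho\,dv\le C_\delta A^m\big(T^{1-b}+T^{2-b-bm}\big)
 \le C_\delta\,\ve^{m(m-1)}T^{-\lambda}.
\]
Thus \eqref{lowerY} implies \eqref{c2} for small $\ve$. Also
$|Y(Q,v)|\le4AQ^{-b}$, which is \eqref{c1} with $B=4C_0K_1\delta^{-b}$. This
contradicts Lemma \ref{crit}. Hence $T^*\le6T$, and Theorem \ref{thm1} is
proved. \qed

\section{The proof of Theorem \ref{thm2}}

\noindent{\bf Global existence.}
If $p\le m$ and $p\le3$, the argument of \cite{GT} applies to all data. Indeed,
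let
\[
 \mathcal E=\tfrac12\|u_t\|_2^2+\tfrac12\|\nabla u\|_2^2
 +\tfrac1{p+1}\|u\|_{p+1}^{p+1}.
\]
Young's inequality and $|u_t|^{p+1}\le u_t^2+|u_t|^{m+1}$ give
$\mathcal E'\le C\mathcal E$. On bounded time intervals we then have
$\||u|^{p-1}\nabla u\|_2\le C\|\nabla u\|_6$. The energy inequality for
$\nabla u$ bounds $u$ in $H^2$, so the solution is global.

In the remaining cases with $p\le m$ or $p\ge p_c(m)$, either $p\ge3$, or else
$2<m<p<3$ and $(p-1)(m-1)\ge2$. Take $t_0=R+1$ and $q_1=1$, and let $Q,V$ be
arbitrary. Then $Y=0$ on $\Gamma_1$. On $\Gamma_0$ we have
$1\le q\le v\le2R+1$, $|X|+|Y|\le C_R\ve_0$ and $|\psi|\le\ve_0r$. Let $A$ be a
large multiple of $\ve_0$, depending on $R$, and let $\sigma$ be small. If
$\ve_0$ is small, Lemma \ref{apriori} applies:
\begin{itemize}
\item in case (a) with $b=1$, if $p\ge3$ and $m\ge2$;
\item in case (b), if $p\ge3$ and $3/2<m<2$;
\item in case (a) with $b=m-1$, if $p<3$.
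\end{itemize}
By \eqref{bounds} the solution is bounded, and hence global.

\medskip\noindent{\bf Blow up.}
For $m\ge2$ and $m<p<p_c(m)$ we use Theorem \ref{thm1}. From now on let
\[
 3/2<m<2,\qquad m<p<3 .
\]
Then $2p/(p+1)<3/2<m$, so Lemma \ref{crit} is available. We follow a pulse
through finitely many absorptions, until it is wide enough to satisfy
\eqref{c2}.

\emph{Step 1: the map from one pulse to the next.} For $\phi\in L^1(0,\infty)$
write $\phi^{[L]}(s)=L^{-1}\phi(s/L)$, and define
\[
 \TT\phi(s)=-\int_0^\infty\partial_s\Theta_s(\phi(y))\,dy .
\]
The function $\Theta_s(a)$ is odd and increasing in $a$, and tends to $0$ as
$s\to\infty$. By \eqref{Theta}, therefore,
\[
 \int_0^\infty|\partial_s\Theta_s(a)-\partial_s\Theta_s(a')|\,ds=|a-a'| .
\]
Hence $\|\TT\phi-\TT\tilde\phi\|_1\le\|\phi-\tilde\phi\|_1$. The map $\TT$ is
odd, preserves nonnegativity and the integral, and is additive on functions
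with disjoint supports. The formula for $\Theta$ gives the scaling law
\begin{equation}\label{scale}
 \TT(\ve\phi^{[L]})=\ve(\TT\phi)^{[L']},\qquad L'=(L/\ve)^{1/\nu}.
\end{equation}
Fix $\Psi_0\in C_0^\infty((1,2))$ with $\Psi_0\ge0$ and $\int\Psi_0=1$. For
$M\ge2$ put
\[
 \Phi_0=\Psi_0-\Psi_0^{[M]},\qquad \Phi_i=\TT^i\Phi_0,\qquad
 \Psi_i=\TT^i\Psi_0 .
\]
For every $\phi\in L^1$,
\[
 \big\|\TT(\phi-\phi^{[M]})-\TT\phi+(\TT\phi)^{[M^{1/\nu}]}\big\|_1\to0
 \qquad(M\to\infty).
\]
Indeed, this norm vanishes for large $M$ if $\phi$ has compact support in
$(0,\infty)$, and the general case follows by density and the contraction
property. By induction, $\Phi_i-\Psi_i+\Psi_i^{[M_i]}\to0$ in $L^1$, where
$M_i=M^{\nu^{-i}}$. Consequently, for all $i$ and all $s>0$,
\begin{equation}\label{sep}
 \|\Phi_i-\Psi_i\|_{L^1(0,s)}\to0\qquad(M\to\infty).
\end{equation}

\emph{Step 2: the data.} The iterates of the map $a\mapsto\nu a-1$, starting
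from $1/\lambda>0$, decrease to $-1/(1-\nu)$. Let $j\ge1$ be the number of
steps after which they first become nonpositive. Label them backwards, so that
\[
 a_j=1/\lambda,\qquad a_i=\nu a_{i+1}-1,\qquad a_0\le0<a_1<\dots<a_j .
\]
Choose $s_0>0$ with $\mu_0:=\int_{s_0}^{2s_0}\Psi_j>0$. By \eqref{sep} we can
fix $M$ so that
\begin{equation}\label{M}
 \|\Phi_j-\Psi_j\|_{L^1(0,3s_0)}\le\frac{\delta_0\mu_0}{4K}.
\end{equation}
For $0<\ve\le1$ define $T$ and $L_j,\dots,L_0$ by
\begin{equation}\label{scales}
 \ve\mu_0=2KT^{-\lambda},\qquad L_j=T/s_0,\qquad L_i=\ve L_{i+1}^\nu .
\end{equation}
Each $L_i$ is a constant multiple of $\ve^{-a_i}$. So, as $\ve\to0$,
\[
 L_0=O(1),\qquad L_1\to\infty,\qquad L_{i+1}/L_i\to\infty,\qquad
 \ve/L_0=L_1^{-\nu}\to0 .
\]
Fix $t_0\ge1+2M\sup_\ve L_0$, and prescribe at $t=t_0$
\[
 \psi=\ve\int_0^{q}\Phi_0^{[L_0]}(s)\,ds,\qquad
 \psi_t=\ve\Phi_0^{[L_0]}(q),\qquad q=t_0-r ,
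\]
where $\Phi_0$ is extended by zero. Then $X=\ve\Phi_0^{[L_0]}(q)$ and $Y=0$
initially, and $u=0$ for $q\le L_0$. Since $\int\Phi_0=0$, the data $f=\psi/r$
and $g=\psi_t/r$ are smooth and supported in $1\le|x|\le t_0$. Moreover
\[
 \|f\|_{C^1}+\|g\|_{C^0}\le C(\ve+\ve/L_0)\to0 .
\]
It remains to show that $T^*\le6T$ for small $\ve$. Suppose instead that
$T^*>6T$ along a sequence $\ve\to0$. All limits in $\ve$ are taken along this
sequence.

\emph{Step 3: the source is negligible for $q\le\delta T$.} Let $0<\delta<1/2$,
$Q=\delta T$ and $V=10T$. We apply Lemma \ref{apriori}(b) on $D(L_0,Q,V)$, with
$\sigma=\min\{(1-\nu)/2,\,3-p\}$ and with $A$ a large fixed multiple of $\ve$.

To check its hypotheses, note first that $AL_0^{\nu-1}=C(L_0/L_1)^\nu\to0$. On
$\Gamma_0$ we have $v\le2t_0$ and $A/q\le A/L_0\to0$, so $\bX\ge A/(2q)\ge|X|$.
On the support of the data $\log(1/z)\ge c$ and $|\psi|\le\ve$. Finally,
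$\ve^{p-1}T^{3-p}$ is constant by \eqref{scales}, so
\[
 A^{p-1}v^{3-p}z^{\sigma/2}\le A^{p-1}V^{3-p}(Q/V)^{\sigma/2}
 \le C\delta^{\sigma/2}\le c_*
\]
for small $\delta$. We conclude that $|Y(Q,v)|\le4A/Q$, which is \eqref{c1}
with $B=C/\delta$. By \eqref{Nbound},
\begin{equation}\label{Nsmall}
 \frac1\ve\iint_{D(L_0,Q,V)}|N|\,dq\,dv
 \le C\int_0^{10}s^{2-p}\min\{1,\delta/s\}^{1/2}\,ds .
\end{equation}
The right side tends to $0$ as $\delta\to0$.

\emph{Step 4: following the pulse.} Put $\ell_{-1}=L_0$ and
$\ell_i=\delta s_0L_{i+1}$ for $0\le i<j$, so that $\ell_{j-1}=Q$. Let
\[
 e_i=\frac1\ve\int_{\ell_i}^V
 \big|Y(\ell_i,v)-\ve\Phi_{i+1}^{[L_{i+1}]}(v)\big|\,dv,\qquad e_{-1}=0 .
\]
We prove by induction that
\begin{equation}\label{claim}
 \lim_{\delta\to0}\,\limsup_{\ve\to0}\,e_i=0\qquad(0\le i<j).
\end{equation}
Write $L=L_i$ and $L'=L_{i+1}$. Take $\phi\in C_0^\infty((0,\infty))$, with
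$\phi=\Phi_0$ if $i=0$. In this step constants may depend on $\phi$, but not on
$\delta$ or $\ve$. We use Lemma \ref{L1}, with absolute values, on
$D(\ell_{i-1},\ell_i,V)$ for the pair
\[
 \bX=\Theta_v\big(\ve\phi^{[L]}(q)\big),\qquad
 \bY=\ve\phi^{[L]}(v)+J,\qquad J=-\int_0^q\bX_v(q',v)\,dq' .
\]
The function $\bX$ is supported in $cL\le q\le CL$, and $|\bX|\le C\ve/L$. By
\eqref{Theta}, $|\bY|\le C\ve/v$. Also $\bY=0$ for $q\le v\le cL$. We estimate
the terms of Lemma \ref{L1} in turn.

On $q=\ell_i$, for small $\ve$, we are beyond the support of $\phi^{[L]}$. By
\eqref{scale}, $\bY=\ve(\TT\phi)^{[L']}$ there.

On $\Gamma_1$ we have $J=0$ if $\delta$ is small. For $i\ge1$ the contribution
of $\Gamma_1$ is thus at most $\ve(e_{i-1}+\|\phi-\Phi_i\|_1)$, and $\Gamma_0$
is empty for small $\ve$. For $i=0$ we have $v\ge t_0>2ML_0$ in the whole
domain, so $\phi^{[L]}(v)=0$ and $Y=\bY=0$ on $\Gamma_1$.

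On the axis, and on $\Gamma_0$ when $i=0$, we have $v\le\ell_i$ for small
$\ve$. The integrands there are at most $|\bX-\ve\phi^{[L]}(q)|+|J|$. Since
$(\ve/L)^\gamma=(L')^{\gamma-1}$, these terms contribute at most
\[
 C\int_0^{\ell_i}\!\!\int_0^\infty|\bX_v|\,dq\,dv
 \le CL(\ve/L)^m\ell_i^{1-\gamma}\le C\ve\delta^{1-\gamma}.
\]

In the interior,
$\mathcal A=-\mathcal B=\kappa G(\bX-\bY)-c_0v^{-\gamma}G(\bX)$. Hence
\[
 |\mathcal A|\le C\big((v-q)^{-\gamma}-v^{-\gamma}\big)|\bX|^m
 +C(v-q)^{-\gamma}\big(|\bX|^\gamma|\bY|+|\bY|^m\big).
\]
For the first two terms we use
\[
 \int_q^\infty\big((v-q)^{-\gamma}-v^{-\gamma}\big)\,dv=Cq^{1-\gamma},\qquad
 \int_q^\infty(v-q)^{-\gamma}\,\frac{dv}v=Cq^{-\gamma}.
\]
The integral of the third term is at most
$C\ve^m\int_{cL}^\infty v^{-2\gamma}dv$, which converges because $m>3/2$.
Altogether,
\[
 \iint|\mathcal A|\,dq\,dv\le C\ve^mL^{1-2\gamma}
 =C\ve(L/L')^{1-\gamma}=o(\ve).
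\]
The source is controlled by \eqref{Nsmall}. Since
$\|\TT\phi-\Phi_{i+1}\|_1\le\|\phi-\Phi_i\|_1$, the induction hypothesis gives
\[
 \limsup_{\delta\to0}\,\limsup_{\ve\to0}\,e_i\le2\|\phi-\Phi_i\|_1 .
\]
The right side is zero for $i=0$ and can be made arbitrarily small for $i\ge1$.
This proves \eqref{claim}.

\emph{Step 5: conclusion.} By \eqref{claim} we can fix $\delta$ so that
$e_{j-1}\le\delta_0\mu_0/(4K)$ for small $\ve$. Together with \eqref{M} and
\eqref{scales}, this gives
\[
 \int_Q^{3T}\big|Y(Q,v)-\ve\Psi_j^{[L_j]}(v)\big|\,dv
 \le\frac{\delta_0\mu_0\ve}{2K}=\delta_0T^{-\lambda}.
\]
Now $\Psi_j\ge0$ and
$\int_T^{2T}\ve\Psi_j^{[L_j]}\,dv=\ve\mu_0=2KT^{-\lambda}$, so \eqref{c2}
holds. Condition \eqref{c1} was verified in Step 3, and $T\to\infty$ as
$\ve\to0$. This contradicts Lemma \ref{crit}, and Theorem \ref{thm2} is proved.
\qed

\end{document}
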